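\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\zN}{\mathbb{N}}
\newcommand{\zR}{\mathbb{R}}
\newcommand{\zE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A Weierstrass theorem for real $L_1$ spaces]{A Weierstrass approximation theorem on the unit ball of real $L_1$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every uniformly differentiable real function on the unit ball of $\ell_1$, or of any real space $L_1(\nu)$, is a uniform limit of polynomials. The degree needed for a given error depends only on the modulus of differentiability. In particular, smooth functions on the ball of $\ell_1^d$ satisfy the Weierstrass theorem with a degree independent of $d$. This contrasts with the counterexample that Nemirovskii and Semenov found on Hilbert space in 1973, and $p=1$ is the only exponent for which the theorem holds on $L_p$. The result identifies the uniform closure of the polynomials on the ball of $L_1(\nu)$ with that of the uniformly differentiable functions.
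\end{abstract}

\maketitle

\section{Introduction}

This article is about the functions on the ball of a real Banach space that can be uniformly approximated by polynomials. We begin by fixing the terminology.

All spaces are real, and $B_X$ is the closed unit ball of $X$. A \textbf{$k$-homogeneous polynomial} on $X$ is the restriction to the diagonal of a continuous $k$-linear form, and a \textbf{polynomial} is a finite sum of homogeneous ones. On $\ell_1$ the $k$-homogeneous polynomials are the functions
$$P(x)=\sum_{j\in\zN^k}a(j)\,x_{j_1}\cdots x_{j_k},$$
where $a:\zN^k\to\zR$ is bounded. We call $a$ a \textbf{kernel} of $P$. Our general reference for polynomials and smooth functions is \cite{HJ}.

The most familiar approximating polynomials are the partial sums of a power series, and over the reals they behave worse than over the complex numbers. Rodr\'iguez \cite{Rod} found a power series on $\ell_1^2$ with radius of uniform convergence one whose expansion at some point $a$ has radius less than $1-\|a\|$. The possible loss is measured by the constant of analyticity, for which $\ell_1$ is the worst space \cite{BRS}. Mu\~noz-Fern\'andez and Rodr\'iguez-Vidanes \cite{MR} have recently obtained a formula for this constant in every real Banach space.

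Behind these results lies a more basic difference between the two fields. On a complex ball, the uniform limits of polynomials are exactly the uniformly continuous holomorphic functions, so power series account for all of them. On a real ball they do not, and one has to ask what replaces the Weierstrass theorem in infinite dimensions. Questions of this kind go back to Shilov \cite{Shi} and to Nemirovskii and Semenov \cite{NS}. On every infinite-dimensional ball there is a uniformly continuous function that is not a uniform limit of polynomials \cite{NS}, so some smoothness must be assumed.

\begin{defi}
A \textbf{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\lim_{t\to0}\omega(t)=0$. A function $f:B_X\to\zR$ is \textbf{uniformly differentiable} with modulus $\omega$ if there is a map $Df:B_X\to X^*$ such that
\begin{equation}\label{eq ud}
|f(y)-f(x)-Df(x)(y-x)|\le\|y-x\|\,\omega(\|y-x\|)\qquad(x,y\in B_X).
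\end{equation}
\end{defi}

Every function with a uniformly continuous Fr\'echet derivative satisfies this condition, and so does every polynomial. Is every uniformly differentiable function a uniform limit of polynomials?

On Hilbert space the answer is negative, even for functions whose derivatives of all orders are uniformly continuous \cite{NS}. On $c_0$ it is positive, because smooth functions are scarce there. By a theorem of H\'ajek \cite{Hc0} they are weakly uniformly continuous, so the Stone--Weierstrass theorem applies to the algebra generated by the linear functionals. This argument is not available on $\ell_1$, where the polynomials of any bounded degree fail to generate a dense subalgebra of the polynomials \cite{Halg,DH}. As far as we know, the case of $\ell_1$ had not been decided.

We show that the answer is positive on $\ell_1$ and on every $L_1(\nu)$, with a degree that depends only on $\omega$ and on the error (Theorem \ref{main}). Thus the space on which real power series behave worst satisfies a Weierstrass theorem that fails on Hilbert space.

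The proof has two parts. The first uses Bernstein polynomials on a simplex, in the sense of Schnabl \cite{Sch}. It is known that smooth functions of empirical measures satisfy dimension-free estimates \cite{DLR,CST}, and Lemma \ref{bernstein} is a version of this fact. It approximates $f(x)$ by a polynomial in $x$ and $|x|$. The second part, which is the new one, eliminates $|x|$.

The obstacle in the second part is that positive and negative coordinates can cancel in every polynomial. Two earlier theorems about such cancellations guided the argument, although neither is used in it. One is Lov\'asz's theorem that homomorphism numbers determine a finite weighted graph, as extended to signed weights by Cai and Govorov \cite{CG}. The other is the theorem of Hambly and Lyons \cite{HL} that iterated integrals determine a path up to tree-like pieces. We pass to limits by means of Loeb measures \cite{Loeb}, as Elek and Szegedy \cite{ES} do for hypergraphs.

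\section{Main result}\label{section main}

\begin{thm}\label{main}
For every modulus $\omega$ and every $\ve>0$ there is $m=m(\omega,\ve)\in\zN$ with the following property. If $X=L_1(\nu)$ for some measure $\nu$, and $f:B_X\to\zR$ is uniformly differentiable with modulus $\omega$, then there is a polynomial $P$ on $X$ of degree at most $m$ such that
$$\sup_{x\in B_X}|f(x)-P(x)|\le\ve.$$
\end{thm}

Taking $x=0$ in \eqref{eq ud} shows that $f$ is bounded. Applying \eqref{eq ud} to $y$ and to $-y$ then gives
\begin{equation}\label{eq Df}
\|Df(x)\|\le2\|f\|_\infty+2\omega(2).
\end{equation}
In particular $f$ is Lipschitz.

Most of the work concerns a single function on $B=B_{\ell_1}$. Products, absolute values and inequalities of sequences are understood coordinatewise. Put
$$\Delta=\{(x,v)\in\ell_1\times\ell_1:\ |x|\le v,\ \|v\|\le1\}.$$

\begin{lem}\label{bernstein}
Let $f:B\to\zR$ be uniformly differentiable and let $\delta>0$. There is a polynomial $Q$ on $\ell_1\times\ell_1$ such that, for $(x,v),(x,v')\in\Delta$,
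\begin{align}
|Q(x,v)-f(x)|&\le2\delta,\label{eq Qa}\\
|Q(x,v)-Q(x,v')|&\le\delta\|v-v'\|.\label{eq Qb}
\end{align}
\end{lem}

\begin{proof}
Choose $N$ with $\omega(1/N)\le\delta$. For $(x,v)\in\Delta$, let $\xi_1,\dots,\xi_N$ be independent random vectors that take the value $\pm e_j$ with probability $(v_j\pm x_j)/2$ and the value $0$ with probability $1-\sum_jv_j$. Their mean is $x$. Define
$$Q(x,v)=\zE f\Big(\frac{\xi_1+\dots+\xi_N}{N}\Big).$$
The law of $\xi_i$ depends on $(x,v)$ affinely, and continuously in total variation. Since $f$ is bounded, $Q$ is the restriction of a polynomial.

Let $\|y\|\le1-1/N$. By \eqref{eq ud} at the point $y$,
$$|\zE f(y+\xi_i/N)-f(y+x/N)|\le2\delta/N.$$
Replacing the vectors $\xi_i$ by $x$ one at a time, and conditioning on the others, we get \eqref{eq Qa}. If $\xi_i'$ has the law associated with $(x,v')$, then $\zE f(y+\xi_i/N)-\zE f(y+\xi_i'/N)$ equals
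$$\sum_j\frac{v_j-v_j'}{2}\big(f(y+e_j/N)+f(y-e_j/N)-2f(y)\big).$$
By \eqref{eq ud}, its absolute value is at most $\delta\|v-v'\|/N$. Replacing $\xi_i$ by $\xi_i'$ one at a time, we get \eqref{eq Qb}.
\end{proof}

Fix $f$, $\delta$ and $Q$ as in the lemma, and let $g(x)=Q(x,|x|)$. We will approximate $g$ by polynomials built from the kernels of $Q$. The polynomial $Q$ is a constant plus a finite sum of terms
\begin{equation}\label{eq terms}
\sum_{j\in\zN^m}a(j)\prod_{i\in I}x_{j_i}\prod_{i\notin I}v_{j_i},\qquad I\subseteq\{1,\dots,m\},
\end{equation}
with bounded kernels $a$. Let $\cC_k$ be the countable set of all finite products of functions
$$(j_1,\dots,j_k)\mapsto a(j_{i_1},\dots,j_{i_m}),$$
where $a$ is one of these kernels and $i_1,\dots,i_m\in\{1,\dots,k\}$. The empty product is allowed, and $\cC_0=\{1\}$. Let $\cA_k$ be the linear span of the functions on $\ell_1\times\zN^k$ of the form
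$$F(x;s)=\sum_{t\in\zN^m}c(s,t)\,x_{t_1}\cdots x_{t_m},\qquad m\ge0,\ c\in\cC_{k+m}.$$
Each $\cA_k$ is an algebra with unit, and its elements are bounded on $B\times\zN^k$. If $F\in\cA_{k+1}$, then $\sum_jF(x;s,j)x_j$ belongs to $\cA_k$. The algebra $\cA_0$ consists of polynomials on $\ell_1$, and we fix a sequence $(P_i)$ that spans it.

Let $K$ be the closure in $\zR^\zN\times\zR\times\zR$ of the range of
$$\Pi:B\to\zR^\zN\times\zR\times\zR,\qquad\Pi(x)=\big((P_i(x))_i,\ \|x\|,\ g(x)\big).$$
The set $K$ is compact and metrizable. If $\Pi(x^n)\to(\chi,r,\gamma)$ and $P\in\cA_0$, then $\lim_nP(x^n)$ exists and depends only on $\chi$. We denote it by $\chi(P)$.

We call $(\chi,r,\gamma)\in K$ \textbf{minimal} if it minimizes one of the two functions $2\delta r+\gamma$ and $2\delta r-\gamma$ among the points of $K$ with first coordinate $\chi$. The key fact is that at a minimal point the signs of the coordinates can be recovered by polynomials.

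\begin{prop}\label{signs}
Let $(\chi,r,\gamma)\in K$ be minimal and let $\eta>0$. There is $F\in\cA_1$, with $|F|\le1$ on $B\times\zN$, such that the polynomial $S(x)=\sum_jF(x;j)x_j$ satisfies $\chi(S)\ge r-\eta$.
\end{prop}

We postpone its proof to Section \ref{section signs} and deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: there is only one minimal point over each $\chi$.} Let $(\chi,r,\gamma)$ be minimal, and take $F$ and $S$ from Proposition \ref{signs}. By \eqref{eq terms}, the function $P(x)=Q(x,F(x;\cdot)x)$ belongs to $\cA_0$. Since $|F|\le1$, for $x\in B$ we have
$$\big\|\,|x|-F(x;\cdot)x\,\big\|=\|x\|-S(x).$$
Hence $|g(x)-P(x)|\le L(\|x\|-S(x))$, where $L$ is a Lipschitz constant of $Q$ on $B\times B$. Passing to the limit, every point $(\chi,r',\gamma')\in K$ satisfies
$$r'\ge\chi(S)\ge r-\eta,\qquad|\gamma'-\chi(P)|\le L(r'-r+\eta).$$
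This applies also to $(\chi,r,\gamma)$, so $|\gamma'-\gamma|\le L(r'-r+2\eta)$. As $L$ does not depend on $\eta$, we obtain
$$r'\ge r,\qquad|\gamma'-\gamma|\le L(r'-r).$$
If $(\chi,r',\gamma')$ is also minimal, then $r'=r$ by symmetry, and therefore $\gamma'=\gamma$.

\emph{Step 2: a single function on $\ell_1$.} Let $K_0$ be the projection of $K$ to $\zR^\zN$, and let $\chi\in K_0$. By compactness and Step 1, one and the same point $(\chi,r_\chi,\gamma_\chi)$ minimizes both $2\delta r+\gamma$ and $2\delta r-\gamma$ over $\chi$. Thus
$$|\gamma-\gamma_\chi|\le2\delta(r-r_\chi)\le2\delta\qquad\text{whenever }(\chi,r,\gamma)\in K.$$
Since $K$ is compact, $\chi$ has a neighbourhood in $K_0$ over which all points of $K$ satisfy $|\gamma-\gamma_\chi|<3\delta$. A finite partition of unity gives a continuous function $\Gamma:K_0\to\zR$ with $|\gamma-\Gamma(\chi)|\le3\delta$ on $K$. By the Stone--Weierstrass theorem, $\Gamma$ is within $\delta$ of a polynomial in finitely many coordinates of $\zR^\zN$. So there is $P\in\cA_0$ with $|g-P|\le4\delta$ on $B$, and \eqref{eq Qa} gives $|f-P|\le6\delta$ on $B$. Since $\delta$ was arbitrary, $f$ is a uniform limit of polynomials.

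\emph{Step 3: a common degree for the spaces $\ell_1^d$.} Suppose that for some $\omega$ and $\ve$ no degree works for all these spaces. Then for each $k$ there is a function $f_k$ on the ball of some $\ell_1^{d_k}$, with modulus $\omega$, that is not within $\ve$ of any polynomial of degree at most $k$. Subtracting an affine function, we may assume that $f_k(0)=0$ and $Df_k(0)=0$. Then $|f_k(x)|\le\omega(1)\|x\|$, and the maps $Df_k$ are uniformly bounded by \eqref{eq Df}.

Identify $\ell_1$ with the $\ell_1$-sum of the spaces $\ell_1^{d_k}$ and define
$$f\big((x^{(k)})_k\big)=\sum_kf_k(x^{(k)}).$$
Adding the inequalities \eqref{eq ud} for the $f_k$, we see that $f$ is uniformly differentiable with modulus $\omega$. By Step 2 it is within $\ve$ of a polynomial $P$. Restricting to the $k$th summand, with $k\ge\deg P$, gives a contradiction.

\emph{Step 4: general spaces.} Recall that $X$ is an $\mathcal L_{1,\lambda}$-space if every finite-dimensional subspace $E$ lies in the range of an injective operator $T:\ell_1^d\to X$ with $\|T\|\le1$ and $\|T^{-1}\|\le\lambda$. Let $X$ be such a space, let $f:B_X\to\zR$ have modulus $\omega$, and let $m$ be given by Step 3 for the error $\ve/2$. The function $f\circ T$ has modulus $\omega$. So there is a polynomial $P_E$ on $E$, of degree at most $m$, with $|f-P_E|\le\ve/2$ on $\lambda^{-1}B_E$.

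For fixed $E_0$, the restrictions $P_E|_{E_0}$ with $E\supseteq E_0$ form a bounded set in a finite-dimensional space. Take their limits along an ultrafilter that contains all the sets $\{E:E\supseteq E_0\}$. We obtain a function $P$ on $X$ that is a polynomial of degree at most $m$ on each finite-dimensional subspace, and
\begin{equation}\label{eq lambda}
|f-P|\le\ve/2\quad\text{on }\lambda^{-1}B_X.
\end{equation}
Being bounded on a ball, $P$ is a continuous polynomial.

Finally, $L_1(\nu)$ is an $\mathcal L_{1,\lambda}$-space for every $\lambda>1$ \cite{LP}. Since $f$ is Lipschitz, the polynomial $P(x/\lambda)$ is within $\ve$ of $f$ on $B_X$ when $\lambda$ is close enough to one.
\end{proof}

\section{Recovering the signs}\label{section signs}

In this section we prove Proposition \ref{signs}. If $r=0$ we can take $F=0$, so assume $r>0$. Choose nonzero vectors $x^n\in B$ with $\Pi(x^n)\to(\chi,r,\gamma)$. Write $x^n=\sigma^n|x^n|$ with $\sigma^n:\zN\to\{-1,1\}$, and regard $\mu^n=|x^n|/\|x^n\|$ as a probability measure on $\zN$.

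A polynomial in $x^n$ can integrate only against the signed measure $\sigma^n\mu^n$. We first show that the signs can be recovered if integration against $\mu^n$ is also allowed. We then imitate this integration with auxiliary random coordinates, and finally remove those coordinates one by one. Minimality makes the losses in this last process summable.

\subsection*{The limit space}
Fix a free ultrafilter $\cU$ on $\zN$, and let $\Omega$ be the set of sequences of natural numbers modulo equality on a set of $\cU$. A uniformly bounded sequence of functions $\varphi_n:\zN^k\to\zR$ defines a \textbf{limit function} on $\Omega^k$ by
$$\varphi([s^n])=\lim_{\cU}\varphi_n(s^n).$$
Let $\cB_k$ be the $\sigma$-algebra generated by the limit functions. Loeb's construction \cite{Loeb} (see also \cite{ES}) gives a probability measure $\mu_k$ on $\cB_k$ such that
$$\int\varphi\,d\mu_k=\lim_{\cU}\int\varphi_n\,d(\mu^n)^{\otimes k}$$
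for every limit function. These measures are invariant under permutations of the variables.

Although $\cB_k$ can be larger than the product $\sigma$-algebra, Fubini's theorem holds. That is, if $\varphi$ is bounded and $\cB_{k+m}$-measurable, then every section $\varphi(s,\cdot)$ is $\cB_m$-measurable, and $s\mapsto\int\varphi(s,t)\,d\mu_m(t)$ is a $\cB_k$-measurable function with the same integral as $\varphi$. Indeed, this is immediate for limit functions, and the monotone class theorem gives the general case.

We write $\mu=\mu_1$, and $dt$ for $d\mu_m(t)$. The limit function of $(\sigma^n)$ is $\sigma:\Omega\to\{-1,1\}$. Each $c\in\cC_k$ is identified with the limit function of the constant sequence.

Two elementary facts will be used repeatedly. First, an algebra of bounded measurable functions that contains the constants is dense in $L_1$ of the $\sigma$-algebra it generates. Second, for every $s$,
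\begin{equation}\label{eq cont}
\Big|\int_{\Omega^m}c(s,t)\,u_1(t_1)\cdots u_m(t_m)\,dt\Big|\le\|c\|_\infty\|u_1\|_1\cdots\|u_m\|_1.
\end{equation}
So convergence of the $u_i$ in $L_1(\mu)$ gives uniform convergence of these integrals.

Let $\cG_k$ be the linear span of the functions on $\Omega^k$ of the form
\begin{equation}\label{eq G}
s\mapsto\int_{\Omega^m}c(s,t)\prod_{i\in I}\sigma(t_i)\,dt,\qquad m\ge0,\ c\in\cC_{k+m},\ I\subseteq\{1,\dots,m\}.
\end{equation}
Let $\cF_k$ be the span of those with $I=\{1,\dots,m\}$. Both are algebras with unit, of at most countable dimension. Since $r>0$, the elements of $\cF_k$ are exactly the limit functions of the sequences $(F(x^n;\cdot))_n$ with $F\in\cA_k$.

A set or a function on $\Omega^k$ is \textbf{visible} if it is measurable for the $\sigma$-algebra generated by $\cF_k$. Permuting variables and adding dummy variables preserve visibility. Moreover, if $\varphi$ is bounded and visible on $\Omega^{k+1}$, then
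\begin{equation}\label{eq contraction}
s\mapsto\int_\Omega\varphi(s,z)\sigma(z)\,dz\quad\text{is visible on }\Omega^k.
\end{equation}
This is clear for $\varphi\in\cF_{k+1}$, and follows in general from the monotone class theorem. Our aim is to approximate $\sigma$ by visible functions.

\subsection*{Consequences of minimality}
Let $u,v$ be bounded measurable functions on $\Omega$. Define $Q[u,v]$ by replacing each term \eqref{eq terms} of $Q$ with
$$r^m\int_{\Omega^m}a(t)\prod_{i\in I}u(t_i)\prod_{i\notin I}v(t_i)\,dt.$$
Define $P[u]$ for $P\in\cA_0$ in the same way. For limit functions,
$$P[u]=\lim_\cU P(u_n|x^n|),\qquad Q[u,v]=\lim_\cU Q(u_n|x^n|,v_n|x^n|).$$
By \eqref{eq cont} and density, the definitions do not depend on the chosen kernels. Note that $P[\sigma]=\chi(P)$ and $Q[\sigma,1]=\gamma$.

Let $\Phi[u]$ stand for $P[u]$ or $Q[u,1]$. The product rule gives
\begin{equation}\label{eq derivative}
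\frac{d}{d\theta}\Phi[u+\theta h]=\int\nabla\Phi[u+\theta h]\,h\,d\mu,
\end{equation}
where $\nabla\Phi[u]$ is a fixed linear combination of functions
\begin{equation}\label{eq gradient}
z\mapsto\int_{\Omega^m}c(z,t)\prod_{i\in I}u(t_i)\,dt,\qquad c\in\cC_{1+m}.
\end{equation}
When $\Phi[u]=P[u]$, only $I=\{1,\dots,m\}$ occurs.

\begin{lem}\label{variation}
Let $u:\Omega\to[-1,1]$ be measurable, with $P[u]=P[\sigma]$ for every $P\in\cA_0$. Then
$$\delta r\,(1-\|u\|_1)\le\big|Q[u,1]-Q[\sigma,1]\big|.$$
\end{lem}

\begin{proof}
Every measurable $u:\Omega\to[-1,1]$ satisfies
$$\big((P_i[u])_i,\ r\|u\|_1,\ Q[u,|u|]\big)\in K$$
and
$$\big|Q[u,|u|]-Q[u,1]\big|\le\delta r\,(1-\|u\|_1).$$
For a limit function with $|u_n|\le1$, this follows by applying $\Pi$ and \eqref{eq Qb} to the vectors $u_n|x^n|\in B$. The general case follows by density, since $K$ is closed.

Under our hypothesis the point above has first coordinate $\chi$. Whichever of the two functions $(\chi,r,\gamma)$ minimizes, we get
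$$2\delta r\,(1-\|u\|_1)\le\big|Q[u,|u|]-\gamma\big|.$$
The triangle inequality finishes the proof.
\end{proof}

\begin{lem}\label{unsigned}
The function $\sigma$ belongs to the closure of $\cG_1$ in $L_1(\mu)$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the $\sigma$-algebra generated by $\cG_1$, and let $\bar\sigma:\Omega\to[-1,1]$ be the conditional expectation of $\sigma$ given $\mathcal T$. Put $u_\theta=(1-\theta)\sigma+\theta\bar\sigma$ for $0\le\theta\le1$.

If $G\in\cG_1$ and $u=(1-\theta)\sigma+\theta G$, then the functions \eqref{eq gradient} belong to $\cG_1$, as one sees by expanding the product and using Fubini's theorem. Letting $G\to\bar\sigma$ in $L_1(\mu)$, we deduce from \eqref{eq cont} that $\nabla\Phi[u_\theta]$ is $\mathcal T$-measurable. It is therefore orthogonal to $\bar\sigma-\sigma$, and \eqref{eq derivative} gives $\Phi[\bar\sigma]=\Phi[\sigma]$.

This holds for $\Phi[u]=P[u]$ with any $P\in\cA_0$, and for $\Phi[u]=Q[u,1]$. By Lemma \ref{variation}, $|\bar\sigma|=1$ almost everywhere. Then $\int\sigma\bar\sigma\,d\mu=\int\bar\sigma^2\,d\mu=1$, so $\sigma=\bar\sigma$ almost everywhere.
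\end{proof}

The integrals that define an element of $\cG_1$ can be estimated from a sample, provided that the signs of the sample are supplied. For $s\in\Omega^k$ we write $\sigma(s)=(\sigma(s_1),\dots,\sigma(s_k))$.

\begin{lem}\label{sampling}
For each $G\in\cG_1$ there is a constant $C_G$ with the following property. For every $k\ge1$ there are functions $G^\tau\in\cF_{k+1}$, indexed by $\tau\in\{-1,1\}^k$, such that
$$\int_{\Omega^{k+1}}\big|G(z)-G^{\sigma(s)}(s,z)\big|^4\,d\mu_{k+1}(s,z)\le\frac{C_G}{k^2}.$$
\end{lem}

\begin{proof}
Adding dummy variables, write $G(z)=\int_{\Omega^m}h(z,t,\sigma(t))\,dt$ with $m\ge1$, where $h(\cdot,\cdot,\tau)$ is in the span of $\cC_{1+m}$ for each $\tau\in\{-1,1\}^m$. For $k<m$ take $G^\tau=0$. For $k\ge m$, let $l=\lfloor k/m\rfloor$ and denote by $s^{(1)},\dots,s^{(l)}$ and $\tau^{(1)},\dots,\tau^{(l)}$ the first $l$ consecutive blocks of length $m$ in $s$ and $\tau$. Put
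$$G^\tau(s,z)=\frac1l\sum_{i=1}^lh(z,s^{(i)},\tau^{(i)}).$$
For fixed $z$, the variables $h(z,s^{(i)},\sigma(s^{(i)}))-G(z)$ are independent, centred and bounded by $2\|h\|_\infty$. The fourth moment of their average is at most $3(2\|h\|_\infty)^4/l^2$, and $l\ge k/(2m)$.
\end{proof}

The next lemma is the heart of the proof. It allows us to remove a variable from a visible set, even though we can only integrate against a signed measure.

\begin{lem}\label{projection}
There is a constant $C$ such that, for every $k\ge1$ and every visible set $A\subseteq\Omega^{k+1}$, the projection of $A$ to the first $k$ variables contains a visible set $A'$ with
$$\mu_k(A')\ge\mu_{k+1}(A)-\frac{C}{k^2}.$$
\end{lem}

\begin{proof}
Let $A'$ be the set of those $s\in\Omega^k$ such that
$$\int_\Omega\one_A(s,z)F(s,z)\sigma(z)\,dz\ne0\quad\text{for some }F\in\cF_{k+1}.$$
It suffices to let $F$ run over a countable spanning set, so $A'$ is visible by \eqref{eq contraction}. Clearly $A'$ is contained in the projection of $A$. It remains to bound the measure of the visible set $Z=A\setminus(A'\times\Omega)$.

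Fix $s\in\Omega^k$, and let $\Sigma^s$ be the $\sigma$-algebra on $\Omega$ generated by the algebra $\{F(s,\cdot):F\in\cF_{k+1}\}$. The section $Z_s=\{z:(s,z)\in Z\}$ belongs to $\Sigma^s$. It is empty if $s\in A'$, and it equals the section of $A$ otherwise. In both cases, by density,
\begin{equation}\label{eq balanced}
\int_{Z_s}\varphi\,\sigma\,d\mu=0\quad\text{for every bounded $\Sigma^s$-measurable }\varphi.
\end{equation}

Put $u_\theta=(1-\theta\one_{Z_s})\sigma$ for $0\le\theta\le1$, and let $P\in\cA_0$. Suppose first that $u=(1-\theta F(s,\cdot))\sigma$ with $F\in\cF_{k+1}$. Then every integration variable in $\nabla P[u]$ carries one factor $\sigma$, so $\nabla P[u]=F'(s,\cdot)$ for some $F'\in\cF_{k+1}$. Letting $F(s,\cdot)\to\one_{Z_s}$ in $L_1(\mu)$ and using \eqref{eq cont}, we see that $\nabla P[u_\theta]$ is $\Sigma^s$-measurable. By \eqref{eq derivative} and \eqref{eq balanced},
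$$\frac{d}{d\theta}P[u_\theta]=-\int_{Z_s}\nabla P[u_\theta]\,\sigma\,d\mu=0.$$
Thus Lemma \ref{variation} applies to $u_\theta$, and gives
$$\delta r\,\theta\,\mu(Z_s)\le\big|Q[u_\theta,1]-Q[\sigma,1]\big|.$$
Let $H\in\cG_1$ be the gradient of $u\mapsto Q[u,1]$ at $\sigma$. It does not depend on $k$, $A$ or $s$. Dividing by $\theta$ and letting $\theta\to0$, we obtain
$$\delta r\,\mu(Z_s)\le\Big|\int_{Z_s}H\sigma\,d\mu\Big|.$$

Now take the functions $H^\tau$ from Lemma \ref{sampling}. Since $s$ is fixed, so is $\tau=\sigma(s)$, and \eqref{eq balanced} applies to $\varphi=H^{\sigma(s)}(s,\cdot)$. Hence
$$\delta r\,\mu(Z_s)\le\int_{Z_s}\big|H(z)-H^{\sigma(s)}(s,z)\big|\,dz.$$
Integrating in $s$ and using H\"older's inequality,
$$\delta r\,\mu_{k+1}(Z)\le\mu_{k+1}(Z)^{3/4}\Big(\frac{C_H}{k^2}\Big)^{1/4}.$$
The lemma follows with $C=C_H/(\delta r)^4$.
\end{proof}

We will apply this to sets on which the auxiliary variables guarantee an inequality $G>0$.

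\begin{lem}\label{certificate}
Let $G\in\cG_k$ and $\eta>0$. There are $q\in\zN$ and a visible set $A\subseteq\{G>0\}\times\Omega^q$ such that $\mu_{k+q}(A)\ge\mu_k(\{G>0\})-\eta$.
\end{lem}

\begin{proof}
Let $\ve>0$. Combining Lemmas \ref{unsigned} and \ref{sampling} and truncating, we find $q$ and visible functions $\psi^\tau:\Omega^{q+1}\to[-1,1]$, $\tau\in\{-1,1\}^q$, such that
$$\int_{\Omega^{q+1}}\big|\sigma(z)-\psi^{\sigma(w)}(w,z)\big|\,d\mu_{q+1}(w,z)<\ve.$$
For each $\tau$, the error
$$e^\tau(w)=\int_\Omega|\sigma(z)-\psi^\tau(w,z)|\,dz=1-\int_\Omega\psi^\tau(w,z)\sigma(z)\,dz$$
is visible by \eqref{eq contraction}. Let $\tau(w)$ be the first index, in some fixed order, that minimizes $e^\tau(w)$. The functions $\psi(w,z)=\psi^{\tau(w)}(w,z)$ and $e=\min_\tau e^\tau$ are visible, and
$$\|1-\psi(w,\cdot)\sigma\|_1=e(w),\qquad\int e\,d\mu_q<\ve.$$

Write $G$ as a linear combination of functions \eqref{eq G}. Define $\widehat G$ on $\Omega^{k+q}$ by replacing each of them with
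$$(s,w)\mapsto\int_{\Omega^m}c(s,t)\prod_{i\notin I}\psi(w,t_i)\prod_{i=1}^m\sigma(t_i)\,dt.$$
By \eqref{eq contraction}, $\widehat G$ is visible. Since $|1-\prod b_i|\le\sum|1-b_i|$ for $b_i\in[-1,1]$, there is $M$, depending only on the chosen expression of $G$, such that
$$|\widehat G(s,w)-G(s)|\le Me(w)\qquad\text{for all }s\text{ and }w.$$
So the visible set $A=\{(s,w):\widehat G(s,w)>Me(w)\}$ is contained in $\{G>0\}\times\Omega^q$, and it contains every $(s,w)$ with $G(s)>2Me(w)$. By Markov's inequality,
$$\mu_{k+q}(A)\ge\mu_k(\{G>2M\sqrt\ve\})-\sqrt\ve.$$
The right-hand side tends to $\mu_k(\{G>0\})$ as $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{signs}]
Let $\ve=\eta/8$. Choose $k\ge2$ with $\sum_{i\ge k}C/i^2<\ve$, where $C$ is the constant of Lemma \ref{projection}. By Lemma \ref{unsigned} there is $G_0\in\cG_1$ with $\|G_0-\sigma\|_1<\ve/k$, and hence $\mu(\{\sigma G_0\le0\})<\ve/k$. Put
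$$G(s)=G_0(s_1)\cdots G_0(s_k),\qquad E=\{s\in\Omega^k:\sigma(s_1)\cdots\sigma(s_k)=1\}.$$
Then $G\in\cG_k$, and the symmetric difference of $E$ and $\{G>0\}$ has measure less than $\ve$.

Apply Lemma \ref{certificate} with error $\ve$, and then Lemma \ref{projection} $q$ times. We obtain a visible set $E'\subseteq\{G>0\}$ with
$$\mu_k(E')\ge\mu_k(\{G>0\})-\ve-\sum_{i=k}^{k+q-1}\frac{C}{i^2}\ge\mu_k(\{G>0\})-2\ve.$$
Thus $\mu_k(E\,\triangle\,E')\le3\ve$. By \eqref{eq contraction}, the function
$$\varphi(s_1)=\int_{\Omega^{k-1}}\big(2\cdot\one_{E'}(s)-1\big)\,\sigma(s_2)\cdots\sigma(s_k)\,d\mu_{k-1}(s_2,\dots,s_k)$$
is visible. It takes values in $[-1,1]$, and
$$\int\varphi\,\sigma\,d\mu=1-2\mu_k(E\,\triangle\,E')\ge1-6\ve.$$

Choose $F_0\in\cF_1$ with $\|F_0-\varphi\|_1<\ve$. It is the limit function of $(F_1(x^n;\cdot))_n$ for some $F_1\in\cA_1$. Let $J$ be a compact interval that contains $F_1(B\times\zN)$. Take a polynomial $p$ in one variable such that, for $t\in J$,
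$$|p(t)|\le1,\qquad\big|p(t)-\max\{-1,\min\{1,t\}\}\big|\le\ve.$$
Then $\|p\circ F_0-\varphi\|_1\le2\ve$. The function $F=p\circ F_1$ belongs to $\cA_1$ and satisfies $|F|\le1$ on $B\times\zN$. Finally,
$$\chi(S)=r\int(p\circ F_0)\,\sigma\,d\mu\ge r(1-8\ve)\ge r-\eta.\qedhere$$
\end{proof}

\section{Consequences and remarks}

Theorem \ref{main} shows that on the ball of $L_1(\nu)$ the polynomials and the uniformly differentiable functions have the same uniform closure. So does every intermediate class, such as the sums of power series with infinite radius of uniform convergence, or the functions with $k$ uniformly continuous derivatives, $1\le k\le\infty$.

For functions defined on the whole space, the conclusion survives any renorming.

\begin{cor}\label{isomorphic}
Let $X$ be an $\mathcal L_{1,\lambda}$-space for some $\lambda$, for instance a space isomorphic to some $L_1(\nu)$. If $f:X\to\zR$ has a Fr\'echet derivative that is uniformly continuous on bounded sets, then a sequence of polynomials converges to $f$ uniformly on bounded sets.
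\end{cor}

\begin{proof}
For each $n$, apply \eqref{eq lambda} to $x\mapsto f(n\lambda x)$ with $\ve=1/n$.
\end{proof}

Since $\ell_2$ is a quotient of $\ell_1$, the next result shows that the obstruction of Nemirovskii and Semenov disappears on lifting to $\ell_1$. No smoothness is required.

\begin{cor}
Let $X$ be as in Corollary \ref{isomorphic} and let $T$ be a bounded operator from $X$ to a Hilbert space $H$. If $h:H\to\zR$ is bounded and uniformly continuous, then $h\circ T$ is a uniform limit of polynomials on $B_X$.
\end{cor}

\begin{proof}
By \cite{LL}, $h$ is a uniform limit of functions with Lipschitz derivative. Apply Corollary \ref{isomorphic} to their compositions with $T$.
\end{proof}

In finite dimensions, Theorem \ref{main} gives a dimension-free method of moments.

\begin{cor}
Let $\xi$ and $\xi'$ be random vectors in the ball of $\ell_1^d$ with the same mixed moments up to order $m(\omega,\ve)$. Then $|\zE f(\xi)-\zE f(\xi')|\le2\ve$ for every uniformly differentiable $f$ with modulus $\omega$, whatever the value of $d$.
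\end{cor}

A standard counting argument shows that Theorem \ref{main} fails on every infinite-dimensional $L_p$ with $1<p\le\infty$. For such a space $X$ there are $\rho,b>0$ with the following property. For every large $d$ there are an operator $T:X\to\ell_2$ of norm at most one, and $n\ge e^{bd}$ points $a_i$ in the ball of a $d$-dimensional subspace, whose images are $\rho$-separated. For $p<\infty$ one uses uniformly complemented copies of $\ell_2^d$. For $p=\infty$ one uses vertices of the cube and the map $x\mapsto x/\sqrt d$ on a complemented copy of $\ell_\infty^d$.

Given $m$, take $d$ with $n>(d+1)^m$. Then there is a nonzero vector $(c_i)$ such that $\sum_ic_iP(a_i)=0$ for all polynomials of degree at most $m$. Fix a smooth function $\beta$ with $\beta(0)=1$ that vanishes on $[\rho^2/9,\infty)$, and put
$$f(x)=\sum_i\operatorname{sgn}(c_i)\,\beta(\|Tx-Ta_i\|^2).$$
The summands have disjoint supports, so the second derivative of $f$ is bounded independently of $m$. But $\sum_ic_i(f-P)(a_i)=\sum_i|c_i|$, so every polynomial of degree at most $m$ is at distance at least one from $f$.

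Our proof relies on compactness in several places, and it gives no explicit bound for $m(\omega,\ve)$. On the positive part of the ball, where $|x|=x$, the proof of Lemma \ref{bernstein} gives the error $2\omega(1/N)$ in degree $N$. We do not know whether a comparable rate holds on the whole ball, or whether the derivative of $f$ can be approximated at the same time as $f$.

\begin{thebibliography}{99}

\bibitem{BRS} C. Boyd, R. A. Ryan and N. Snigireva. Radius of analyticity of analytic functions on Banach spaces. \emph{J. Math. Anal. Appl.} 463 (2018), 40--49.

\bibitem{CG} J.-Y. Cai and A. Govorov. On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism type of $H$. arXiv:1909.03693.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. arXiv:1901.02556.

\bibitem{DH} S. D'Alessandro and P. H\'ajek. Polynomial algebras and smooth functions in Banach spaces. \emph{J. Funct. Anal.} 266 (2014), 1627--1646.

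\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan. From the master equation to mean field game limit theory: a central limit theorem. arXiv:1804.08542.

\bibitem{ES} G. Elek and B. Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem{Hc0} P. H\'ajek. Smooth functions on $c_0$. \emph{Israel J. Math.} 104 (1998), 17--27.

\bibitem{Halg} P. H\'ajek. Polynomial algebras on classical Banach spaces. \emph{Israel J. Math.} 106 (1998), 209--220. See also the corrigendum by S. D'Alessandro, P. H\'ajek and M. Johanis.

\bibitem{HJ} P. H\'ajek and M. Johanis. \emph{Smooth Analysis in Banach Spaces}. De Gruyter, 2014.

\bibitem{HL} B. Hambly and T. Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.} 171 (2010), 109--167.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55 (1986), 257--266.

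\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski. Absolutely summing operators in $\mathcal L_p$-spaces and their applications. \emph{Studia Math.} 29 (1968), 275--326.

\bibitem{Loeb} P. A. Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Trans. Amer. Math. Soc.} 211 (1975), 113--122.

\bibitem{MR} G. A. Mu\~noz-Fern\'andez and D. L. Rodr\'iguez-Vidanes. Asymptotic behavior of complexified polynomials on real Banach spaces. arXiv:2612.32284.

\bibitem{NS} A. S. Nemirovskii and S. M. Semenov. On polynomial approximation of functions on Hilbert space. \emph{Math. USSR-Sb.} 21 (1973), 255--277.

\bibitem{Rod} J. T. Rodr\'iguez. A $2$-dimensional real Banach space with constant of analyticity less than one. arXiv preprint, 2023.

\bibitem{Sch} R. Schnabl. Eine Verallgemeinerung der Bernsteinpolynome. \emph{Math. Ann.} 179 (1968), 74--82.

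\bibitem{Shi} G. E. Shilov. Certain solved and unsolved problems in the theory of functions in Hilbert space. \emph{Vestnik Moskov. Univ. Ser. I Mat. Meh.} 25 (1970), 66--68.

\end{thebibliography}

\end{document}
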